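\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\WL}{\textup{WL}$_{\textup{II}}$}
\newcommand{\sol}{\operatorname{sol}}
\newcommand{\At}{\operatorname{At}}

\begin{document}
\title{A Short Proof of the Direct Product Theorem for the Weisfeiler-Leman Dimension of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brachter and Schweitzer proved that, for $k\geq5$, a direct decomposition of a finite group passes to every group that the $k$-dimensional Weisfeiler-Leman algorithm does not distinguish from it. Corresponding factors are then indistinguishable in dimension $k-1$.

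We give a short proof of this theorem. It rests on a purity criterion for a central product to come from a direct product, and on counting solutions of systems of equations. The argument works for all $k\geq3$ and shows that corresponding factors are indistinguishable in dimension $k$ itself.
\end{abstract}

\section{Introduction}
A natural first step in comparing two finite groups is to split them into directly indecomposable factors. By the Krull-Remak-Schmidt theorem, the groups are isomorphic precisely if these factors can be paired up isomorphically. The Weisfeiler-Leman algorithm (WL), adapted to groups in~\cite{BS20}, replaces isomorphism by a hierarchy of coarser equivalence relations, one for each dimension $k$. It is natural to ask whether these relations can also be tested factor by factor.

Brachter and Schweitzer~\cite[Theorem 1.2 and Section 6]{BS22} gave a positive answer for Version~II of the algorithm, assuming $k\geq5$ and giving up one dimension. The obstacle is that WL only sees canonical subsets, while a direct factor can in general be moved by automorphisms that multiply elements by central elements. Their proof overcomes this with a filtration of the center, an analysis of the elements that split from a group, and pebble game strategies that respect the cosets of a chain of subgroups.

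\paragraph{Contribution}
We give a simpler proof, which also yields a stronger statement. Write $G\equiv_kH$ if the $k$-dimensional algorithm of Version~II, denoted $k$-\WL, does not distinguish $G$ from $H$.

\begin{thm}\label{thm:main}
Let $k\geq3$, $G=G_1\times\dots\times G_d$ and $G\equiv_kH$. Then there is a decomposition $H=H_1\times\dots\times H_d$ such that, for all $i$,
\[
G_i\equiv_kH_i\qquad\text{and}\qquad G_iZ(G)\equiv_kH_iZ(H),
\]
and $H_i$ is indecomposable whenever $G_i$ is. Moreover, the maximal abelian direct factors of $G$ and $H$ are isomorphic.
\end{thm}

Since $\equiv_k$ implies $\equiv_{k-1}$, this contains Theorem 1.2 of~\cite{BS22} as well as its refined form at the end of Section 6 of that paper. We use no result from~\cite{BS22}. The only external inputs are the textbook facts on groups listed in Section~\ref{sec:prelim}.

\paragraph{Techniques}
Let $G=A\times B\equiv_kH$. The proof has three steps.

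First, the subgroups $X=AZ(G)$ and $Y=BZ(G)$ can be described in terms of a single element of $G$ (Lemma~\ref{lem:describe}). The same description gives subgroups $X^*$ and $Y^*$ of $H$.

Second, a central decomposition $G=XY$ with $X\cap Y=Z(G)$ comes from a direct one if and only if $X^nX'\cap Y^nY'=Z(G)^n$ for all $n$ (Lemma~\ref{lem:purity}). These identities pass to $X^*$ and $Y^*$, so $H$ decomposes.

Third, $\equiv_k$ amounts to having equally many solutions to certain systems of equations. These numbers are positive and multiplicative over direct products, so direct factors can be cancelled (Corollary~\ref{cor:cancel}). This replaces the filtration and the coset-respecting strategies. A telescoping product of the same numbers gives $X\equiv_kX^*$ with no loss of dimension (Lemma~\ref{lem:ratio}).

\paragraph{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:wl} recalls the algorithm and collects the subsets that can be carried from one group to another. Section~\ref{sec:count} is about counting solutions, and Section~\ref{sec:direct} proves the theorem.

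\paragraph{Further related work}
Grochow and Levet~\cite{GL} refined the proof in~\cite{BS22} to control the number of rounds, again with $k\geq5$ and the loss of one dimension; see also~\cite{JLVW}. We do not track rounds. Chen and Li~\cite{CL} recently showed that no fixed dimension identifies all finite groups, so $\equiv_k$ is coarser than isomorphism for every $k$.

Several of our ingredients are borrowed. Our first step is a variant of the non-abelian components and full elements of~\cite{BS22}, and is close to the graph on irreducible conjugacy classes of Kayal and Nezhmetdinov~\cite{KN}. The test for cyclic factors in Lemma~\ref{lem:cyclic} is a variant of one in~\cite{BS22}, and Lemma~\ref{lem:closure} parallels the closure properties of detectable subsets given there. Lemmas~\ref{lem:rooted} and~\ref{lem:counts} are the version for groups of Dvo\v{r}\'ak's description of WL by homomorphism counts~\cite{Dvorak} (see also~\cite{DGR,DJR,GRS}). We include the standard proofs. Cancellation by counting is due to Lov\'asz~\cite{Lovasz}, and writing a count as a telescoping product of ratios is familiar from approximate counting~\cite{JVV}.

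\section{Preliminaries}\label{sec:prelim}

\paragraph{Groups}
All groups are finite. We write $G^{(k)}$ for the set of $k$-tuples over $G$, $G'$ for the derived subgroup, and $G^n$ for the subgroup generated by all $n$-th powers. Words may contain inverses. A group is \emph{indecomposable} if it is non-trivial and not a direct product of two non-trivial subgroups. We use the following classical facts.
\begin{enumerate}
\item[(G1)] (Krull-Remak-Schmidt, see~\cite[3.3.8]{Robinson}.) In a direct decomposition of $G$ into indecomposable groups, the multiset of isomorphism types of the factors depends only on $G$. We call its members the \emph{indecomposable factors} of $G$.
\item[(G2)] (Pr\"ufer, see~\cite[Theorem 7]{Kaplansky}.) A subgroup $U$ of a finite abelian group $P$ is a direct factor if it is \emph{pure}, that is, if $U\cap P^n=U^n$ for all $n\geq1$.
\item[(G3)] In a finite abelian group, an element of maximal order generates a direct factor. In particular, indecomposable abelian groups are cyclic.
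\end{enumerate}

\paragraph{Graphs}
A \emph{$k$-tree} is a graph built from a clique on $k$ vertices by repeatedly adding a new vertex and joining it to the vertices of an existing $k$-clique.

\begin{obs}\label{obs:reroot}
A $k$-tree $T$ can be built starting from any of its $k$-cliques $K$.
\end{obs}
\begin{proof}
We use induction, the case $T=K$ being trivial. Let the last vertex $u$ be joined to the clique $C$. If $u\notin K$, build $T-u$ from $K$ and then add $u$. If $u\in K$, then $K\subseteq C\cup\{u\}$. Add to $K$ the missing vertex of $C$ and then build $T-u$ from $C$.
\end{proof}

\section{Weisfeiler-Leman Refinement \& Matched Subsets}\label{sec:wl}

\subsection{Colorings}
Let $k\geq2$. For a $k$-tuple $\bar g$, let $\bar g_{i\leftarrow y}$ be the result of replacing the $i$-th entry by $y$. In \textbf{$k$-\WL}, tuples $\bar g\in G^{(k)}$ and $\bar h\in H^{(k)}$ have the same initial color $\chi_0$ if and only if $g_i\mapsto h_i$ extends to an isomorphism $\langle\bar g\rangle\to\langle\bar h\rangle$. Equivalently, they satisfy the same equations $w=1$. The refinement step is
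\[
\chi_{r+1}(\bar g):=\Bigl(\chi_r(\bar g),\ \{\!\{(\chi_r(\bar g_{1\leftarrow y}),\dots,\chi_r(\bar g_{k\leftarrow y}))\mid y\in G\}\!\}\Bigr).
\]
When comparing $G$ and $H$, we refine until the partition of $G^{(k)}\uplus H^{(k)}$ is stable and call the resulting value $\chi(\bar g)$ the \textbf{color} of $\bar g$. We write $G\equiv_kH$ if there is a color-preserving bijection $G^{(k)}\to H^{(k)}$.

Shorter tuples are padded with ones, so $\chi(g):=\chi(g,1,\dots,1)$. The initial color records which entries are trivial. Hence $G\equiv_kH$ gives a color-preserving bijection $G\to H$. It preserves orders of elements, so a group equivalent to a cyclic group is isomorphic to it.

\begin{lem}\label{lem:extend}
Suppose $\bar g\in G^{(k)}$ and $\bar h\in H^{(k)}$ have the same color. Then there is a bijection $f:G\to H$ with
\[
\chi(\bar g_{i\leftarrow y})=\chi(\bar h_{i\leftarrow f(y)})\qquad\text{for all $y\in G$ and all $i$.}
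\]
Furthermore, $\chi(\bar g_{i\leftarrow1})=\chi(\bar h_{i\leftarrow1})$ and $|C_G(g_i)|=|C_H(h_i)|$ for all $i$. In particular, $g_i$ is central if and only if $h_i$ is.
\end{lem}
\begin{proof}
The existence of $f$ is the stability of the coloring. The initial colors force $f(1)=1$. Placing $y$ in a position other than $i$, we see that they also force $f(C_G(g_i))=C_H(h_i)$.
\end{proof}

\subsection{Matched Subsets}
Let $k\geq3$, and fix $x\in G$ and $x^*\in H$ of the same color.

\begin{dfn}
Subsets $S\subseteq G$ and $S^*\subseteq H$ are \textbf{matched} if $g\in S\Leftrightarrow h\in S^*$ holds for all $g\in G$ and $h\in H$ with $\chi(x,g)=\chi(x^*,h)$.
\end{dfn}

\begin{lem}\label{lem:closure}
\begin{enumerate}
\item There is a color-preserving bijection $f:G\to H$ with $f(S)=S^*$ for all matched pairs $S,S^*$. In particular, an equality between subsets of $G$ implies the equality of subsets of $H$ matched with them.
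\item The sets $\{x\}$, $\{1\}$, $Z(G)$ and $\{g\mid |C_G(g)|=c\}$, for any $c$, are matched with $\{x^*\}$, $\{1\}$, $Z(H)$ and $\{h\mid |C_H(h)|=c\}$, respectively.
\item Being matched is preserved by complements, by arbitrary unions and intersections, and by each of the operations that form from $S$ and $T$ the sets
\[
ST,\quad \langle S\rangle,\quad \langle s^n\mid s\in S\rangle,\quad [S,T],\quad \{g\mid [g,s]\neq1\text{ for some }s\in S\}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
For Part 1, apply Lemma~\ref{lem:extend} to $(x,1,\dots,1)$ and $(x^*,1,\dots,1)$. The first position gives $\chi(g)=\chi(f(g))$ and the second gives $\chi(x,g)=\chi(x^*,f(g))$. Part 2 follows from the initial colors and Lemma~\ref{lem:extend}.

In Part 3 the Boolean operations are clear. Let $S,T$ be matched with $S^*,T^*$, let $\chi(x,g)=\chi(x^*,h)$, and take $s\in S$ and $t\in T$. Two applications of Lemma~\ref{lem:extend} give first $s^*$ and then $t^*$ with
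\begin{align*}
\chi(x,s)&=\chi(x^*,s^*), & \chi(x,g,s)&=\chi(x^*,h,s^*),\\
\chi(x,t,s)&=\chi(x^*,t^*,s^*), & \chi(t,g,s)&=\chi(t^*,h,s^*).
\end{align*}
Replacing a third entry by $1$ gives $\chi(x,t)=\chi(x^*,t^*)$. So $s^*\in S^*$ and $t^*\in T^*$, and $(t,g,s)$ satisfies the same equations as $(t^*,h,s^*)$. The same holds with $G$ and $H$ exchanged. Hence, for any word $w$, the set
\[
\{g\mid w(t,g,s)=1\text{ for some }s\in S,\ t\in T\}
\]
is matched with its counterpart in $H$, and likewise with $\neq$ in place of $=$. This covers products, sets of powers, sets of commutators and the last operation. Finally, $\langle S\rangle=\{1\}\cup S\cup SS\cup\cdots$.
\end{proof}

\section{WL-Refinement and Systems of Equations}\label{sec:count}
In this section $k\geq2$.

\begin{dfn}
A \textbf{$k$-system} $F$ consists of a $k$-tree, whose vertex set $V$ is a set of variables, and finitely many equations $w=1$, each using only the variables of some $k$-clique. For $W\subseteq V$, let $\sol^W_F(G)$ be the number of solutions $V\to G$ that map $W$ into $Z(G)$. Put $\sol_F:=\sol_F^\emptyset$.
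\end{dfn}

The trivial assignment is a solution, and equations in a direct product are solved componentwise. Thus
\begin{equation}\label{eq:mult}
\sol^W_F(G)>0,\qquad \sol^W_F(A\times B)=\sol^W_F(A)\sol^W_F(B),\qquad \sol^V_F(G)=\sol_F(Z(G)).
\end{equation}

\begin{lem}\label{lem:rooted}
Let $F$ be a $k$-system, $W\subseteq V$ and $v\in V$. If $g\in G$ and $h\in H$ have the same color, then the number of solutions counted by $\sol^W_F(G)$ with $v\mapsto g$ equals the number counted by $\sol^W_F(H)$ with $v\mapsto h$. In particular, $G\equiv_kH$ implies $\sol^W_F(G)=\sol^W_F(H)$.
\end{lem}
\begin{proof}
Fix a bijection as in Lemma~\ref{lem:extend} for every pair of equally colored tuples. By Observation~\ref{obs:reroot}, we can build the $k$-tree from a clique $(v,v_2,\dots,v_k)$. Given any map $\varphi:V\to G$ with $\varphi(v)=g$, we define $\varphi^*:V\to H$ with $\varphi^*(v)=h$ one variable at a time. We ensure that every $k$-clique, suitably ordered, has equally colored images under $\varphi$ and $\varphi^*$.

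Begin with $(g,1,\dots,1)$ and $(h,1,\dots,1)$. For $i=2,\dots,k$ in turn, put $\varphi(v_i)$ and $\varphi^*(v_i):=f(\varphi(v_i))$ in position $i$, where $f$ is the bijection fixed for the current pair of tuples. When a later variable $u$ is joined to a clique $\bar c$, set $\varphi^*(u):=f(\varphi(u))$, where $f$ is the bijection fixed for $\varphi(\bar c)$ and $\varphi^*(\bar c)$. The new $k$-cliques are the $\bar c_{i\leftarrow u}$, and they have equally colored images.

Given the earlier values, each step is a bijection, so $\varphi\mapsto\varphi^*$ is a bijection. The maps $\varphi$ and $\varphi^*$ satisfy the same equations of $F$ and send the same variables to central elements. This proves the first claim. The second follows by summing over $g$ along a color-preserving bijection $G\to H$.
\end{proof}

\begin{lem}\label{lem:counts}
We have $G\equiv_kH$ if and only if $\sol_F(G)=\sol_F(H)$ for all $k$-systems $F$.
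\end{lem}
\begin{proof}
By the previous lemma, it remains to prove sufficiency. A $k$-system with an ordered $k$-clique $\bar v$ defines a function on the finite set $\Omega:=G^{(k)}\uplus H^{(k)}$. Its value at a tuple is the number of solutions, in the respective group, that map $\bar v$ to this tuple. Let $\mathcal A$ be the real span of these functions. By assumption, each $\psi\in\mathcal A$ has the same sum over $G^{(k)}$ as over $H^{(k)}$. So it suffices to show that $\mathcal A$ contains the indicator function of every color class.

A single clique with at most one equation shows that $\mathcal A$ contains the constants and the indicator function of each equation $w=1$. By Observation~\ref{obs:reroot}, gluing $k$-trees along $k$-cliques gives a $k$-tree. Gluing two systems along their distinguished cliques shows that $\mathcal A$ is closed under products. Gluing $k$ systems to the subcliques $\bar v_{i\leftarrow u}$ of a clique on $v_1,\dots,v_k,u$ shows, by multilinearity, that for all $\psi_1,\dots,\psi_k\in\mathcal A$ the function
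\begin{equation}\label{eq:sum}
\bar g\longmapsto\sum_y\prod_{i=1}^k\psi_i(\bar g_{i\leftarrow y})
\end{equation}
lies in $\mathcal A$.

As $\Omega$ is finite, the indicator function of a level set of $\psi$ is a polynomial in $\psi$. So $\mathcal A$ contains the indicator functions of the common level sets of any family of its members. The classes of $\chi_0$ are of this form. If the classes of $\chi_r$ are, then so are those of $\chi_{r+1}$, because the multiplicities in the refinement step are the functions~\eqref{eq:sum} with the $\psi_i$ indicator functions of $\chi_r$-classes.
\end{proof}

For $k\geq3$, a $(k-1)$-system becomes a $k$-system with the same number of solutions if we add a variable $u$, adjacent to all others, and the equation $u=1$. This recovers the familiar fact that $\equiv_k$ implies $\equiv_{k-1}$. Combining the two lemmas with~\eqref{eq:mult} also gives the following.

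\begin{cor}\label{cor:cancel}
Suppose $A\equiv_kA^*$. Then $Z(A)\equiv_kZ(A^*)$, and for all groups $B$ and $B^*$,
\[
A\times B\equiv_kA^*\times B^*\quad\Longleftrightarrow\quad B\equiv_kB^*.
\]
\end{cor}

The next lemma says that, to compare direct factors up to the center, it is enough to look at the colors of single elements in the ambient groups.

\begin{lem}\label{lem:ratio}
Let $G=A\times B$ and $H=A^*\times B^*$ with $G\equiv_kH$. Suppose that some bijection $AZ(G)\to A^*Z(H)$ preserves the colors of elements, computed in $G$ and $H$. Then $AZ(G)\equiv_kA^*Z(H)$.
\end{lem}
\begin{proof}
Fix a $k$-system $F$ and omit it from the notation. Let $W\subseteq V$ and $v\in V\setminus W$, and put $U:=W\cup\{v\}$. Count the solutions in $G$ that map $W$ into $Z(G)$ and $v$ into $AZ(G)=A\times Z(B)$, and do the same in $H$. Summing Lemma~\ref{lem:rooted} along the given bijection yields
\[
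\sol^W(A)\sol^U(B)=\sol^W(A^*)\sol^U(B^*).
\]
Dividing by $\sol^U(G)=\sol^U(H)$ and using~\eqref{eq:mult}, we obtain
\[
\frac{\sol^W(A)}{\sol^U(A)}=\frac{\sol^W(A^*)}{\sol^U(A^*)}.
\]
Let $W$ grow from $\emptyset$ to $V$, one variable at a time, and multiply these equations. The product telescopes to
\[
\frac{\sol(A)}{\sol(Z(A))}=\frac{\sol(A^*)}{\sol(Z(A^*))}.
\]
Multiplying by $\sol(Z(G))=\sol(Z(H))$ gives $\sol(A\times Z(B))=\sol(A^*\times Z(B^*))$. As $F$ was arbitrary, Lemma~\ref{lem:counts} applies.
\end{proof}

\section{WL-Refinement and Direct Products}\label{sec:direct}
From now on $k\geq3$. We treat cyclic factors first and then arbitrary factors up to the center. An induction combines the two.

\subsection{Cyclic Factors}

\begin{lem}\label{lem:cyclic}
If $G=\langle x\rangle\times B$ and $G\equiv_kH$, then $H$ has a direct factor isomorphic to $\langle x\rangle$.
\end{lem}
\begin{proof}
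Let $n$ be the order of $x$ and choose $x^*\in H$ with the color of $x$. Then $x^*$ is central of order $n$. Since $G^nG'\leq B$, we have $\langle x\rangle\cap G^nG'=\{1\}$, and Lemma~\ref{lem:closure} gives $\langle x^*\rangle\cap H^nH'=\{1\}$. So the image of $x^*$ has order $n$ in the abelian group $H/H^nH'$, whose exponent divides $n$. By (G3) it generates a direct factor. The preimage $B^*$ of a complement satisfies $H=\langle x^*\rangle\times B^*$.
\end{proof}

\subsection{General Case}
We begin with two lemmas of pure group theory.

\begin{dfn}
An element of $G$ is an \textbf{atom} if it is not a product of two elements whose centralizers both have larger order than its own. Let $\At(G)$ be the set of atoms. For $x\in G$ put
\[
S_0:=\{x\},\qquad S_{j+1}:=\{g\in\At(G)\mid[g,s]\neq1\text{ for some }s\in S_j\},\qquad S:=\bigcup_{j\geq1}S_j,
\]
and define $X_x:=\langle S\rangle Z(G)$ and $Y_x:=\langle\At(G)\setminus S\rangle$.
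\end{dfn}

Central elements are atoms. By downward induction on the order of the centralizer, every element is a product of atoms.

\begin{lem}\label{lem:describe}
If $G=A\times B$, then there is $x\in G$ with $X_x=AZ(G)$ and $Y_x=BZ(G)$.
\end{lem}
\begin{proof}
Put $Z:=Z(G)$, $X:=AZ$ and $Y:=BZ$. If $a\in A$ and $b\in B$ are both non-central, then $C_G(ab)=C_A(a)\times C_B(b)$ is smaller than both $C_G(a)$ and $C_G(b)$. Hence every atom lies in $X$ or in $Y$.

Consider the graph on the non-central atoms in which two atoms are adjacent if they do not commute. It has no isolated vertex, because the atoms generate $G$. Since $X\cap Y=Z$ and $[X,Y]=\{1\}$, each connected component lies in exactly one of $X$ and $Y$. Choose one vertex from each component in $X$, and let $x$ be the product of the chosen vertices.

A neighbor of a chosen vertex commutes with all the other chosen vertices, so it does not commute with $x$. On the other hand, $x$ centralizes $Y$. So $S_1$ meets precisely the components in $X$, and $S$ is their union. It follows that $Z\leq X_x\leq X$ and $Z\leq Y_x\leq Y$. As $X_x$ and $Y_x$ together generate $G$, and $G/Z=X/Z\times Y/Z$, we get $X_x=X$ and $Y_x=Y$.
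\end{proof}

\begin{lem}\label{lem:purity}
Let $X,Y\leq G$ and $Z:=Z(G)$. There is a decomposition $G=A\times B$ with $X=AZ$ and $Y=BZ$ if and only if
\begin{equation}\label{eq:pure}
G=XY,\qquad[X,Y]=\{1\},\qquad X\cap Y=Z,\qquad X^nX'\cap Y^nY'=Z^n\quad\text{for all }n\geq1.
\end{equation}
\end{lem}
\begin{proof}
Given such a decomposition, the first three conditions are clear. The last follows from $X^nX'=A^nA'\times Z(B)^n$ and $Y^nY'=Z(A)^n\times B^nB'$.

Conversely, assume~\eqref{eq:pure} and consider the homomorphism
\[
\iota:Z\longrightarrow P:=X/X'\times Y/Y',\qquad z\longmapsto(zX',zY').
\]
The last condition says that $\iota(z)\in P^n$ if and only if $z\in Z^n$. So $\iota$ is injective (take $n=|G|$) and its image is pure. By (G2), $\iota$ has a left inverse. In other words, there are homomorphisms $\alpha:X\to Z$ and $\beta:Y\to Z$ with $\alpha(z)\beta(z)=z$ for all $z\in Z$.

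The homomorphism $X\times Y\to G$, $(s,t)\mapsto s\,\alpha(s)^{-1}\beta(t)$, is trivial on the pairs $(z,z^{-1})$ with $z\in Z$. These pairs form the kernel of the multiplication map $X\times Y\to G$. We therefore obtain an endomorphism
\[
e:G\to G,\qquad e(st):=s\,\alpha(s)^{-1}\beta(t)\qquad(s\in X,\ t\in Y).
\]
It maps $Z$ into $Z$ and induces on $G/Z=X/Z\times Y/Z$ the projection onto $X/Z$.

We finish as in Fitting's lemma. Since $G$ is finite, some positive power of $e$ is idempotent, and this power induces the same projection. Its image $A$ and its kernel $B$ thus satisfy $A\leq X$ and $B\leq Y$, so they commute. Idempotence gives $G=AB$ and $A\cap B=\{1\}$. Hence $G=A\times B$, and passing to $G/Z$ shows $AZ=X$ and $BZ=Y$.
\end{proof}

\begin{lem}\label{lem:transfer}
If $G=A\times B$ and $G\equiv_kH$, then there is a decomposition $H=A^*\times B^*$ with $A\times Z(B)\equiv_kA^*\times Z(B^*)$.
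\end{lem}
\begin{proof}
Choose $x$ as in Lemma~\ref{lem:describe} and $x^*\in H$ of the same color. With $L_c$ the set of elements whose centralizer has order $c$, and $M_c:=\bigcup_{c'>c}L_{c'}$, we have
\[
\At(G)=G\setminus\bigcup_c\,(L_c\cap M_cM_c).
\]
So by Lemma~\ref{lem:closure}, $\At(G)$ is matched with $\At(H)$, and then $X_x$ and $Y_x$ are matched with the subgroups $X_{x^*}$ and $Y_{x^*}$ of $H$.

The subgroups $X_x$ and $Y_x$ satisfy~\eqref{eq:pure}. Every set in~\eqref{eq:pure} is formed by the operations of Lemma~\ref{lem:closure}, so $X_{x^*}$ and $Y_{x^*}$ satisfy~\eqref{eq:pure} in $H$. Lemma~\ref{lem:purity} gives $H=A^*\times B^*$ with $X_{x^*}=A^*Z(H)$. By Part 1 of Lemma~\ref{lem:closure}, there is a color-preserving bijection from $X_x=AZ(G)$ to $X_{x^*}$. Now apply Lemma~\ref{lem:ratio}.
\end{proof}

\begin{thm}\label{thm:pairing}
Let $k\geq3$. Then $G\equiv_kH$ if and only if the indecomposable factors of $G$ can be paired bijectively with those of $H$ so that partners are $\equiv_k$-equivalent.
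\end{thm}
\begin{proof}
Such a pairing gives $G\equiv_kH$ by Corollary~\ref{cor:cancel}. For the converse we use induction on $|G|=|H|$, the trivial group being clear. It suffices to find one indecomposable factor of $G$ that is equivalent to one of $H$. Indeed, their complements are then equivalent by Corollary~\ref{cor:cancel}, and the induction hypothesis pairs the remaining factors.

If $G$ and $H$ are both indecomposable, there is nothing to do. So by symmetry let $G=A\times B$ with $A$ indecomposable and $B$ non-trivial. If $A$ or $B$ is abelian, then $G$ has a cyclic indecomposable factor, and Lemma~\ref{lem:cyclic} provides a partner.

Otherwise, Lemma~\ref{lem:transfer} gives $H=A^*\times B^*$ with $A\times Z(B)\equiv_kA^*\times Z(B^*)$. These groups are smaller than $G$, since $B$ is non-abelian. By induction, $A$ is equivalent to an indecomposable factor of $A^*\times Z(B^*)$. This factor is not cyclic, because $A$ is not. By (G1) it is therefore an indecomposable factor of $A^*$, and hence of $H$.
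\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decompose each $G_i$, and also $H$, into indecomposable groups, and pair the factors by Theorem~\ref{thm:pairing}. Let $H_i\leq H$ be the product of the partners of the factors of $G_i$. Then $H=H_1\times\dots\times H_d$, and $H_i$ is indecomposable if $G_i$ is. Corollary~\ref{cor:cancel} gives $G_i\equiv_kH_i$ and
\[
G_iZ(G)=G_i\times\prod_{j\neq i}Z(G_j)\ \equiv_k\ H_i\times\prod_{j\neq i}Z(H_j)=H_iZ(H).
\]
Finally, by (G1) a maximal abelian direct factor of a group is isomorphic to the product of its cyclic indecomposable factors. In $G$ and $H$, these factors are isomorphic to their partners.
\end{proof}

Recall that $k$-\WL{} \textbf{identifies} $G$ if $G\equiv_kH$ implies $G\cong H$.

\begin{cor}
For $k\geq3$, $k$-\WL{} identifies a group if and only if it identifies each of its indecomposable factors.
\end{cor}
\begin{proof}
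Sufficiency follows from Theorem~\ref{thm:pairing}. If $A\times B$ is identified and $A\equiv_kA^*$, then $A\times B\cong A^*\times B$ by Corollary~\ref{cor:cancel}, so $A\cong A^*$ by (G1).
\end{proof}

\section{Conclusion}
From dimension three on, equivalence under Version~II of the Weisfeiler-Leman algorithm can be tested factor by factor, just like isomorphism, and direct products cost no additional dimension.

The assumption $k\geq3$ enters the proof only through Lemma~\ref{lem:closure}, where a third position is needed to multiply subsets. In particular, cancellation holds already for $k=2$. We do not know whether Theorem~\ref{thm:pairing} does. It would also be interesting to see whether the bound on the number of rounds in~\cite{GL} can be obtained without losing a dimension.

\end{document}
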